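\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\disc}{\operatorname{disc}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\SSi}{\mathrm{SS}}
\newcommand{\SSp}{\mathrm{SP}}
\newcommand{\RH}{\mathrm{RH}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}

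\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}

\title[Power savings for supersingular primes]{Power savings for supersingular primes of abelian varieties and K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that no Dedekind zeta function vanishes for $\mathrm{Re}(z)>\theta$.
We show that a non-CM abelian variety of dimension $g$ over a number field has
$O(x^{1-(1-\theta)/(g+1)})$ supersingular primes of norm at most $x$.
The same bound holds for non-CM K3 surfaces with $g=10$.
Under GRH the exponent is $1-1/(2g+2)$, and a zero-free half-plane in a recent
preprint of Liu gives a power saving without GRH.
For superspecial primes we obtain the exponent $(1+\theta)/2$ in every dimension.
We also improve the known logarithmic bounds without using any zero-free half-plane.
\end{abstract}

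\maketitle

\section{Introduction}
Throughout, $X$ is an abelian variety or a K3 surface over a number field $K$, and $\ell$ is a fixed prime.
Put $w=1$ in the first case and $w=2$ in the second. The absolute Galois group $\Gal_K$ acts semisimply on
$V_\ell:=H^w_{\text{\'et}}(X_{\overline K},\Q_\ell)$. We write $\rho_\ell$ for this representation and
$\bG_\ell\subset\GL(V_\ell)$ for the Zariski closure of its image. We call $X$ \emph{non-CM} when
$\bG_\ell^\circ$ is non-abelian. Let $W_\ell:=V_\ell$ for an abelian variety, and let $W_\ell\subset V_\ell$
be the orthogonal complement of the geometric divisor classes for a K3 surface. Set
$$g:=\lfloor \tfrac12\dim W_\ell\rfloor .$$
Thus $g=\dim X$ for an abelian variety and $g\leq 10$ for a K3 surface.

For a finite place $v$ of $K$, let $\F_v$ be the residue field and $p_v$ its characteristic.
Let $\SSi_X$ be the set of good places at which the reduction $X_v$ is supersingular.
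It contains the set $\SSp_X$ of \emph{superspecial} primes. These are the places at which $X_v$ is geometrically
isomorphic to a product of supersingular elliptic curves (resp. has geometric N\'eron--Severi lattice of rank $22$
and discriminant $-p_v^2$). For a set $\mathcal P$ of places, $\pi_{\mathcal P}(x)$ is the number of
$v\in\mathcal P$ with $\#\F_v\leq x$. For $1/2\leq\theta<1$, consider the statement
\begin{center}
$\RH(\theta)$:\quad no Dedekind zeta function has a zero $z$ with $\mathrm{Re}(z)>\theta$.
\end{center}
The Generalized Riemann Hypothesis (GRH) is $\RH(1/2)$.

For a non-CM elliptic curve over $\Q$, Lang and Trotter \cite{LT76} predict that $\pi_{\SSi_X}(x)$ has order
$x^{1/2}/\log x$. The bound $O(x^{3/4})$ is due to Serre under GRH \cite{Se81}, and to Elkies and Murty
unconditionally \cite{El91}. For absolutely simple abelian surfaces, Wang \cite{Wa24} obtains
$O(x(\log\log x/\log x)^{a})$, with $a=3/2$ in the generic case and $a=2$ when there is real or quaternionic
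multiplication defined over $K$. For generic abelian surfaces over $\Q$, work on Frobenius traces gives
$O(x^{10/11})$ under GRH \cite{CW22}, and $O(x^{9/10})$ under GRH and Artin's conjecture \cite{Be16}.
The general case is treated by Hui \cite[Theorem 1.2]{Hu25}, who proves for every non-CM $X$ that
\begin{equation}\label{hui}
\pi_{\SSi_X}(x)=O\big(x/(\log x)^{1+\alpha-\epsilon}\big),\qquad\text{and under GRH,}\quad
\pi_{\SSi_X}(x)=O\big(x^{1-\frac{\alpha}{2}+\epsilon}\big).
\end{equation}
Here $\alpha=1/\dim\bG_\ell$ in general, and $\alpha=(\rk\bG_\ell-1)/\dim\bG_\ell$ when $\bG_\ell$ is connected.

Our first result has no assumption on the monodromy group beyond $X$ being non-CM.

\begin{thm}\label{main1}
Let $X/K$ be a non-CM abelian variety or a non-CM K3 surface. If $\RH(\theta)$ holds, then
$$\pi_{\SSi_X}(x)=O\big(x^{1-\frac{1-\theta}{g+1}}\big)\quad\text{as }x\to\infty.$$
In particular, GRH gives $O(x^{1-\frac1{2g+2}})$.
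\end{thm}

OpenAI \cite{OAI26} has obtained the zero-free half-plane $\mathrm{Re}(z)>7/8$ for Dirichlet $L$-functions and for
finite-order Hecke $L$-functions over $\Q(\sqrt{-3})$. Liu \cite[Theorem 17.1]{Li26} obtains a fixed zero-free
half-plane for the finite-order Hecke $L$-functions of all number fields. In particular, that theorem asserts that
\emph{$\RH(\theta_0)$ holds for an absolute constant $\theta_0<1$}. With this input, Theorem \ref{main1} gives
\begin{equation}\label{uncond}
\pi_{\SSi_X}(x)=O\big(x^{1-\frac{c}{g+1}}\big)
\end{equation}
for every non-CM $X$, with the absolute constant $c=1-\theta_0>0$.
Any such half-plane would also give some power saving through the argument of \cite{Hu25}; our contribution is the
size of the exponent. As \cite{Li26} is a recent preprint, we keep $\RH(\theta)$ as a hypothesis in our statements,
and no proof below uses \cite{Li26}.

To state a finer result, let $\sigma$ be an automorphism of a non-abelian reductive Lie algebra $\fg$ over $\Q_\ell$.
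It permutes the simple ideals of $\fg\otimes\overline\Q_\ell$ and the nodes of the Dynkin diagram.
If $\fa$ is the sum of the simple ideals in one cycle of $\sigma$, its \emph{twisted Coxeter number} is
$$h(\sigma,\fa):=\frac{\#\{\text{roots of }\fa\}}{\#\{\text{orbits of $\sigma$ on the nodes of }\fa\}}.$$
Put $h(\sigma):=0$ if $\sigma$ fixes a non-zero central element of $\fg$, and $h(\sigma):=\min_\fa h(\sigma,\fa)$
otherwise. Now let $G$ be the image of $\Gal_K$ in $\PGL(V_\ell)$, let $\fg=\Lie G$, and define
$$h_\ell:=\max_{\gamma\in G}h(\Ad\gamma).$$
By \cite{Bog80}, $\fg$ is the Lie algebra of $\bG_\ell/\mathbb G_m$. If $\bG_\ell$ is connected, then $h_\ell$ is the
least Coxeter number of a simple factor when the centre of $\bG_\ell$ has dimension one, and $h_\ell=0$ otherwise.

\begin{thm}\label{main2}
Let $X/K$ be a non-CM abelian variety or a non-CM K3 surface. Then $h_\ell\leq 2g$, and the following hold for every
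positive real number $h\geq h_\ell$.
\begin{enumerate}[(i)]
\item Unconditionally,
$$\pi_{\SSi_X}(x)=O\bigg(\frac{x}{\log x}\Big(\frac{\log\log x}{\log x}\Big)^{2/h}\bigg)\quad\text{as }x\to\infty.$$
\item Under $\RH(\theta)$,
$$\pi_{\SSi_X}(x)=O\bigg(\frac{x}{\log x}\Big(\frac{\log x}{x^{1-\theta}}\Big)^{2/(h+2)}\bigg)\quad\text{as }x\to\infty.$$
\end{enumerate}
\end{thm}

Both values of $\alpha$ in \eqref{hui} are less than $1/(h_\ell+1)$. Hence Theorem \ref{main2} improves both
exponents in \eqref{hui} for every $X$. Here are some exponents of $x$ under GRH.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
$X$ & \cite{Hu25} (up to $\epsilon$) & Theorem \ref{main2}\\ \hline
abelian surface, $\bG_\ell=\GSp_4$ & $10/11$ & $5/6$\\
abelian variety, $\bG_\ell=\GSp_{2g}$ & $1-\frac{g}{4g^2+2g+2}$ & $1-\frac1{2g+2}$\\
K3 surface, $\bG_\ell$ connected of type $B_{10}$ & $206/211$ & $21/22$
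\end{tabular}
\end{center}
Part (i) recovers the bounds of \cite{Wa24} quoted above, with one factor $\log\log x$ removed.

For superspecial primes the dependence on the dimension disappears. Under GRH we reach the exponent $3/4$ known for
elliptic curves.

\begin{thm}\label{main3}
Let $X/K$ be a non-CM abelian variety or a non-CM K3 surface. Unconditionally,
$$\pi_{\SSp_X}(x)=O\big(x(\log\log x)^{1/2}/(\log x)^{3/2}\big)\quad\text{as }x\to\infty,$$
and under $\RH(\theta)$,
$$\pi_{\SSp_X}(x)=O\big(x^{(1+\theta)/2}/(\log x)^{1/2}\big)\quad\text{as }x\to\infty.$$
\end{thm}

Counting by norm makes the primes of residue degree greater than one negligible. The next result controls them too.
It strengthens the convergence of $\sum_{v\in\SSi_X}1/\#\F_v$ proved in \cite{Hu25}.

\begin{cor}\label{main4}
Let $X/K$ be as above, and let $e$ be the largest order of an element of the Galois group of the normal closure of
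$K/\Q$. Then $\#\{v\in\SSi_X: p_v\leq x\}$ satisfies the two bounds of Theorem \ref{main2} with $h=e\dim W_\ell$.
In particular, $\sum_{v\in\SSi_X}1/p_v$ converges.
\end{cor}

We do not reach the exponent $1/2$ suggested by \cite{LT76}, nor an exponent independent of $g$ for all of $\SSi_X$.
For elliptic curves over $\Q$, the bound of \cite{El91} remains stronger than \eqref{uncond}.

As in \cite{Hu25}, we start from the fact that a supersingular Frobenius element $s$ has finite order in $G$.
In $\mathsection2$ we construct open subgroups of $G$ that contain $s$ and have large normalizers.
In $\mathsection3$ we count primes in their fixed fields.
Descent to a subgroup with a large abelian quotient goes back to Murty--Murty--Saradha \cite{MMS88}, and is used with
Borel subgroups modulo varying primes in \cite{Zy15,Be16,CW22,Wa24}. Centralizers in $\ell$-adic towers are
exploited in \cite{Se81}. Our subgroups impose a congruence modulo $q^2$ along the centralizer of $s$, and only modulo
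$q$ in the transverse directions; subgroups of this shape are familiar from Howe's construction of supercuspidal
representations \cite{Ho77}. This needs only one prime $\ell$. It requires no splitting condition on $s$, no
connectedness, and no information on mod $\ell$ Galois images.

\section{Elements of finite order in $\ell$-adic monodromy groups}
For a reductive Lie algebra $\fg$, we write $\fg=\fz\oplus\fg'$, where $\fz$ is the centre and $\fg'$ is the derived
algebra. All $\ell$-adic Lie groups below are closed subgroups of some $\GL_n(\Q_\ell)$.

\subsection{}
The following standard fact lets us treat one conjugacy class at a time.

\begin{lemma}\label{finite}
A compact $\ell$-adic Lie group $G$ has only finitely many conjugacy classes of elements of finite order.
\end{lemma}

\begin{proof}
Let $U$ be a torsion-free open normal subgroup. Every element of finite order is killed by $[G:U]$, so these elements
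form a compact set $T$. Let $s\in T$ and let $Z$ be its centralizer in $U$. Up to translation, the differential at
$(1,1)$ of
$$G\times Z\to G,\qquad(\gamma,u)\mapsto\gamma su\gamma^{-1}$$
is $(a,b)\mapsto(\Ad s^{-1}-1)a+b$. It is surjective, because $\Ad s$ is semisimple with fixed space $\Lie Z$.
So every element close to $s$ is conjugate to some $su$ with $u\in Z$. If $su$ has finite order, then $u=1$.
Thus each conjugacy class in $T$ is open in $T$, and compactness finishes the proof.
\end{proof}

\subsection{}
Let $\sigma$ be an automorphism of finite order of a Lie algebra $\fg$ over $\Q_\ell$. A \emph{$\sigma$-splitting} is a
decomposition $\fg=\fc\oplus\fb\oplus\fm$ into $\sigma$-stable subspaces such that
\begin{enumerate}[(a)]
\item $\fc$ and $\fb$ are subalgebras, $[\fc,\fb]=0$, and $[\fc\oplus\fb,\fm]\subset\fm$;
\item $\fc\neq0$, and $\sigma$ is the identity on $\fc$.
\end{enumerate}
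Its \emph{ratio} is $\dim\fm/\dim\fc$.

\begin{lemma}\label{split}
Suppose that $\fg$ is reductive and non-abelian.
\begin{enumerate}[(i)]
\item There is a $\sigma$-splitting of ratio $h(\sigma)$ in which $\fc$ is abelian.
\item If $\sigma^2$ is the identity on $\fg'$, there is a $\sigma$-splitting of ratio at most $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $\fz^\sigma\neq0$, take $\fc=\fz^\sigma$, $\fb=(\sigma-1)\fz\oplus\fg'$ and $\fm=0$.

Otherwise, form the sum of all cycles of simple ideals of $\fg\otimes\overline\Q_\ell$ whose twisted Coxeter number is
$h(\sigma)$. It is stable under $\Gal(\overline\Q_\ell/\Q_\ell)$, so it descends to a $\sigma$-stable semisimple ideal
$\fa$ of $\fg$. Let $\fa^*$ be the complementary ideal in $\fg$. The algebra $\fa^\sigma$ is reductive, and if $\fc$ is
a Cartan subalgebra of $\fa^\sigma$, then its centralizer $\ft$ in $\fa$ is a Cartan subalgebra of $\fa$. For simple
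algebras this is \cite[Lemma 8.1]{Ka90}; for a cycle of length $f$, apply it to $\sigma^f$ on one factor.
In particular $\fc\neq0$ and $\ft^\sigma=\fc$. Put
$$\fb:=(\sigma-1)\ft\oplus\fa^*,\qquad\fm:=[\ft,\fa].$$
Conditions (a) and (b) hold, and $\dim\fm$ is the number of roots of $\fa$. No root vanishes on $\ft^\sigma$.
Hence $\sigma$ fixes a regular vector in the rational span of the coroots, and so permutes a base of the root system.
Therefore $\dim\fc$ is the number of orbits of $\sigma$ on the nodes of $\fa$, and the ratio is $h(\sigma)$.

(ii) Let $\fc$ and $\fm$ be the eigenspaces of $\sigma$ on $\fg'$ for $1$ and $-1$, and let $\fb=\fz$.
By the Iwasawa decomposition \cite[$\mathsection1.13$]{Di96}, over $\overline\Q_\ell$ some solvable subalgebra of
$\fg'$ is complementary to $\fc$. It lies in a Borel subalgebra, so
$$\dim\fm\leq\tfrac12(\dim\fg'+\rk\fg')\leq\tfrac23\dim\fg'.$$
Thus $\fc\neq0$ and $\dim\fm\leq2\dim\fc$.
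\end{proof}

\begin{lemma}\label{cox}
Let $\sigma$ be an automorphism of a semisimple Lie algebra over $\overline\Q_\ell$. Let $W$ be a faithful self-dual
module that is isomorphic to its twist by $\sigma$. Then $h(\sigma,\fa)\leq2\lfloor\frac12\dim W\rfloor$ for every
cycle $\fa$ of simple ideals.
\end{lemma}

\begin{proof}
Write $\fa=\fa_1\oplus\cdots\oplus\fa_f$ with $\fa_i$ simple. Then $h(\sigma,\fa)=f\cdot h(\sigma^f,\fa_1)$.
Let $W_i$ be the direct sum of the distinct non-trivial irreducible $\fa_i$-modules occurring in $W$.
It is non-zero, self-dual, and isomorphic to its twist by $\sigma^f$. Each irreducible $\fa$-submodule of $W$ is a tensor
product of irreducible $\fa_i$-modules, and a product of integers $\geq2$ is at least their sum. Hence
$$\dim W\geq\dim W_1+\cdots+\dim W_f.$$
It suffices to find an even integer $d$ with $h(\sigma^f,\fa_1)\leq d\leq\dim W_i$ for all $i$.
The table gives one. In it, ${}^3D_4$ means that $\sigma^f$ induces a symmetry of order three, and the third row
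excludes that case. We list $A_1$, $B_2$, $A_3$ as $C_1$, $C_2$, $D_3$.
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{l|c|c}
type & $h(\sigma^f,\fa_1)$ & $d$\\ \hline
$A_{k-1}$ ($k=3$ or $k\geq5$) & $k$ or $k(k-1)/\lfloor k/2\rfloor$ & $2k$\\
$B_k$ ($k\geq3$), $C_k$ ($k\geq1$) & $2k$ & $2k$\\
$D_k$ ($k\geq3$) & $2k-2$ or $2k$ & $2k$\\
${}^3D_4$ & $12$ & $24$\\
$G_2$, $F_4$ & $6$, $12$ & $6$, $26$\\
$E_6$ & $12$ or $18$ & $26$\\
$E_7$, $E_8$ & $18$, $30$ & $56$, $248$
\end{tabular}
\end{center}
In the first row, the only non-trivial irreducible modules of dimension less than $2k$ are the standard module and its
dual, and a self-dual module containing one contains both. The same remark applies to the two $4$-dimensional modules
of $D_3$. For ${}^3D_4$, the non-trivial irreducible modules of dimension less than $24$ are the three of dimension $8$,
and $\sigma^f$ permutes them cyclically. In all other cases every non-trivial module has dimension at least $d$.
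\end{proof}

\subsection{}
We now turn a splitting into a family of open subgroups.

\begin{lemma}\label{groups}
Let $G$ be a compact $\ell$-adic Lie group, let $s\in G$ have finite order, and let $\Lie G=\fc\oplus\fb\oplus\fm$ be an
$(\Ad s)$-splitting. Put $c=\dim\fc$ and $m=\dim\fm$. There is a constant $A$ such that, for every power $q$ of $\ell$,
there are open subgroups $J\subset H$ of $G$ with $s\in J$, with $J$ normal in $H$, and with
$$[G:H]=Aq^{m},\qquad[H:J]=q^{2c}.$$
If $\fc$ is abelian, then so is $H/J$.
\end{lemma}

\begin{proof}
Choose $(\Ad s)$-stable $\Z_\ell$-lattices $\Lambda_\fc,\Lambda_\fb,\Lambda_\fm$ in the three summands, and let
$\Lambda$ be their sum. After scaling by a power of $\ell$, we have $[\Lambda,\Lambda]\subset\ell^2\Lambda$, and $\exp$
maps $\Lambda$ bijectively onto a torsion-free open subgroup $U$ of $G$, with group law given by the
Campbell--Hausdorff series. We use the correspondence between powerful Lie lattices and uniform groups
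\cite[$\mathsection4.3$, $\mathsection9.4$]{DDMS99}: if $\Lambda'\subset\Lambda$ is a submodule with
$[\Lambda',\Lambda']\subset\ell^2\Lambda'$, then $\exp\Lambda'$ is a subgroup of $U$, and $\exp$ preserves finite
indices between such submodules. Define
$$\Lambda_q:=q^2\Lambda_\fc\oplus\Lambda_\fb\oplus q\Lambda_\fm .$$
By condition (a),
$$[\Lambda_\fc,\Lambda_\fc]\subset\ell^2\Lambda_\fc,\quad[\Lambda_\fb,\Lambda_\fb]\subset\ell^2\Lambda_\fb,\quad
[\Lambda_\fc,\Lambda_\fb]=0,\quad[\Lambda_\fc\oplus\Lambda_\fb,\Lambda_\fm]\subset\ell^2\Lambda_\fm .$$
Moreover $[q\Lambda_\fm,q\Lambda_\fm]\subset\ell^2q^2\Lambda\subset\ell^2\Lambda_q$. Together these give
$$[\Lambda_\fc+\Lambda_q,\Lambda_q]\subset\ell^2\Lambda_q .$$
Hence $U_q:=\exp\Lambda_q$ is a subgroup of index $q^{2c+m}$ in $U$. It is normalized by $s$. It is also normalized
by the group $Z:=\exp\Lambda_\fc$, since $e^{\operatorname{ad}a}$ preserves $\Lambda_q$ for $a\in\Lambda_\fc$.
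By condition (b), $Z$ commutes with $s$. So
$$J:=\langle s\rangle U_q,\qquad H:=ZJ$$
are groups, and $J$ is normal in $H$. As $U$ is torsion-free, $J\cap U=U_q$. Therefore
$H/J\simeq Z/\exp(q^2\Lambda_\fc)$, which has order $q^{2c}$ and is abelian if $\fc$ is.
Finally, $[G:J]=Aq^{2c+m}$ with $A=[G:U]/\#\langle s\rangle$.
\end{proof}

\subsection{}\label{frobsec}
Return to a non-CM $X/K$, with $G$ the image of $\Gal_K$ in $\PGL(V_\ell)$ and $\fg=\Lie G$.
The representation $\rho_\ell$ is semisimple, by \cite{Fa83} and, for K3 surfaces, the Kuga--Satake construction
\cite{De72}. So $\fg$ is reductive, and $\fg'$ is identified with the derived algebra of $\Lie\rho_\ell(\Gal_K)$.
It is non-zero because $X$ is non-CM. It kills the divisor classes of a K3 surface, so in both cases it acts faithfully
on $W_\ell$. The $\fg'$-module $W_\ell$ is self-dual, by a polarization or by the cup product. For $\gamma\in\Gal_K$,
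the map $\rho_\ell(\gamma)$ identifies it with its twist by $\Ad\rho_\ell(\gamma)$. Lemma \ref{cox} now gives
\begin{equation}\label{hbound}
h_\ell\leq2g.
\end{equation}

For a good place $v\nmid\ell$, let $s_v\in G$ be the image of a Frobenius element $\Frob_v$.
Part (i) of the next lemma is taken from \cite[proof of Theorem 1.1]{Hu25}.

\begin{lemma}\label{frob}
The following hold for all $v$ outside a finite set.
\begin{enumerate}[(i)]
\item If $v\in\SSi_X$, then $s_v$ has finite order.
\item If $v\in\SSp_X$ and $\#\F_v$ is prime, then $(\Ad s_v)^2$ is the identity on $\fg'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ratio of two eigenvalues of $\rho_\ell(\Frob_v)$ is an algebraic number. It has absolute value $1$ at the infinite
places, by the Weil conjectures. It is a unit at the finite places not above $p_v$. It is also a unit above $p_v$,
because all Newton slopes are equal. So it is a root of unity. Since $\rho_\ell(\Frob_v)$ is semisimple
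(see \cite{De72} for K3 surfaces), some power of it is a scalar.

(ii) Write $p=\#\F_v$. Fix a polarization $\lambda$ of $X$, and spread $(X,\lambda)$ out over a dense open subscheme $B$
of $\operatorname{Spec}\mathcal O_K$. We will use that an unramified $B$-scheme of finite type becomes finite \'etale
after $B$ is shrunk.

Suppose that $X$ is an abelian variety, and let $F$ be the Frobenius endomorphism of $X_v$. For a product of supersingular
elliptic curves, the kernel of the second iterate of the relative Frobenius is the $p$-torsion subgroup scheme.
Hence $F^2=pu$ for an automorphism $u$ of $X_v$. From $F^*\lambda=p\lambda$ we get $u^*\lambda=\lambda$.
The automorphism scheme of a polarized abelian scheme is finite and unramified. So, for all but finitely many $v$, the
automorphism $u$ lifts to $X_{\overline K}$. The lift is defined over a finite extension of $K$, so its action on $V_\ell$
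commutes with $\fg'$. Thus $\rho_\ell(\Frob_v)^2$ commutes with $\fg'$.

Suppose that $X$ is a K3 surface and $p>2$. Let $N$ be the geometric N\'eron--Severi lattice of $X_v$, let $N^\vee$ be its
dual, and embed $N_0:=\NS(X_{\overline K})$ in $N$ by specialization. Frobenius acts on $N$ by an isometry $\phi$ of
finite order preserving $N_0$. As $N$ has rank $22$, we have $\phi^r=1$ for an absolute constant $r$.
By Ogus \cite[$\mathsection3$]{Og79}, $pN^\vee/pN$ is an anisotropic quadratic plane over $\F_p$, and the kernel of the
de Rham Chern class map on $N\otimes\overline\F_p$ is one of its two isotropic lines over $\overline\F_p$.
This kernel is stable under the diagonal action of $\Gal(\overline\F_p/\F_p)$ on $N\otimes\overline\F_p$.
The Frobenius of $\overline\F_p$ alone exchanges the two lines. So $\phi$ exchanges them too, and is a reflection of the
plane. Consequently
\begin{equation}\label{refl}
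(\phi^2-1)N^\vee\subset N.
\end{equation}

Let $T\subset N$ be the orthogonal complement of $N_0+\ker(\phi^2-1)$. It is negative definite, since $\lambda\in N_0$.
We claim that $T=0$ for all but finitely many $v$. The orthogonal projection of $N\otimes\Q$ onto $T\otimes\Q$ is
$$P=P_0\circ\Big(1-\frac1r\sum_{i=0}^{r-1}\phi^{2i}\Big),$$
where $P_0$ is the orthogonal projection onto $N_0^\perp$. As $T$ is primitive in $N$, we have $T^\vee=P(N^\vee)$.
Put $D=r|\disc N_0|$. By \eqref{refl} and the inclusion $\disc(N_0)P_0(N)\subset N$, we get $DT^\vee\subset T$.
So $|\disc T|\leq D^{22}$. If $T\neq0$, Minkowski's theorem gives a non-zero $\xi\in T$ with $|\xi^2|$ bounded
independently of $v$. Since $\xi\cdot\lambda=0$, the Hilbert polynomial of $\xi$ lies in a fixed finite set.
The corresponding part of the Picard scheme over $B$ is of finite type. It is unramified, because
$H^1(\mathcal O)=0$ on each fibre. So, for all but finitely many $v$, the class $\xi$ lies in $N_0$.
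This contradicts $N_0\cap T=0$ and proves the claim.

When $T=0$, the isometry $\phi^2$ is trivial on $N_0^\perp$. As $N_0^\perp\otimes\Q_\ell=W_\ell(1)$, this means that
$\rho_\ell(\Frob_v)^2$ is a scalar on the faithful $\fg'$-module $W_\ell$. Hence it commutes with $\fg'$.
\end{proof}

\section{Chebotarev bounds for a class of finite order}
\subsection{}
For a number field $M$, let $n_M$ be its degree, $d_M$ its absolute discriminant, and $\pi_M(x)$ the number of its primes
of norm at most $x$. If $M/\Q$ is unramified outside a fixed finite set $S$, then Hensel's bound
\cite[$\mathsection1$]{Se81} gives
\begin{equation}\label{hensel}
\log d_M\ll_S n_M\log(2n_M).
\end{equation}
Our unconditional input is the following special case of a theorem of Thorner and Zaman.

\begin{thm}[{\cite[Theorem 1.1]{TZ18}}]\label{TZ}
There is an absolute constant $C$ with the following property. Let $M'/M$ be an abelian extension of number fields,
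possibly trivial, and let $\mathcal Q$ be the largest norm of the conductor of a character of $\Gal(M'/M)$. If
$$\log x\geq C\log\big(2d_M\mathcal Q\,n_M^{n_M}\big),$$
then at most $Cx/([M':M]\log x)$ primes of $M$ of norm at most $x$ split completely in $M'$.
\end{thm}

Under $\RH(\theta)$ we use a standard consequence of the explicit formula.

\begin{lemma}\label{PIT}
If $\zeta_M$ has no zero with $\mathrm{Re}(z)>\theta$, then for $x\geq2$ we have, with an absolute implied constant,
$$\pi_M(x)\ll\frac{x+x^\theta(\log d_M+n_M)}{\log x}.$$
\end{lemma}

\begin{proof}
For $y\geq2$, the function $k(z)=y^z(e^z-e^{-z})^2/z^2$ is entire. It is
$O(y^{\mathrm{Re}(z)}/(1+|z|^2))$ for $-1/2\leq\mathrm{Re}(z)\leq2$. Mellin inversion gives
$$\frac1{2\pi i}\int_{(2)}-\frac{\zeta_M'}{\zeta_M}(z)k(z)\,dz
=\sum_{\mathfrak p}\sum_{j\geq1}\log(\mathrm N\mathfrak p)\max\big(0,\,2-|\log(\mathrm N\mathfrak p^j/y)|\big).$$
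Move the contour to $\mathrm{Re}(z)=-1/2$. The pole at $1$ contributes $O(y)$, and the trivial zero at $0$ contributes
$O(n_M)$. There are $O(\log d_M+n_M\log(|t|+2))$ non-trivial zeros with imaginary part within $1$ of $t$
\cite[Lemma 5.4]{LO77}. By the functional equation, the same bound holds for $\zeta_M'/\zeta_M$ at $-1/2+it$.
The sum is therefore $O(y+y^\theta(\log d_M+n_M))$. All its terms are non-negative, and each prime with
$y/2<\mathrm N\mathfrak p\leq y$ contributes $\gg\log y$. Summing over $y=x,x/2,x/4,\dots$ gives the lemma.
\end{proof}

\subsection{}
Let $L/K$ be a Galois extension, unramified outside a finite set, whose group $G$ is a compact $\ell$-adic Lie group.
For $s\in G$, let $\pi_s(x)$ be the number of unramified places $v$ with $\#\F_v\leq x$ whose Frobenius class contains $s$.

\begin{thm}\label{cheb}
Let $s\in G$ have finite order, and let $h>0$. Suppose that $\Lie G$ has an $(\Ad s)$-splitting
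$\fc\oplus\fb\oplus\fm$ of ratio at most $h$. Then the following hold as $x\to\infty$.
\begin{enumerate}[(i)]
\item With $\beta=2/h$ if $\fc$ is abelian and $\beta=2/(h+2)$ otherwise,
$$\pi_s(x)\ll\frac{x}{\log x}\Big(\frac{\log\log x}{\log x}\Big)^{\beta}.$$
\item Under $\RH(\theta)$,
$$\pi_s(x)\ll\frac{x}{\log x}\Big(\frac{\log x}{x^{1-\theta}}\Big)^{2/(h+2)}.$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $q\geq\ell$ be a power of $\ell$. Take $J\subset H$ from Lemma \ref{groups}, and put $M=L^H$ and $M'=L^J$.
All implied constants below are independent of $q$ and $x$. Since $m\leq hc$, we have
$$n_M\ll q^{hc},\qquad n_{M'}\ll q^{(h+2)c},$$
and $M'/M$ is Galois of degree $q^{2c}$.

A place $v$ counted by $\pi_s(x)$ lies below a place of $L$ whose Frobenius element is exactly $s$. As $s\in J$, the
restriction of that place to $M'$ has residue field $\F_v$. So its restriction to $M$ has norm $\#\F_v$ and splits
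completely in $M'$. Let $R(x)$ be the number of primes of $M$ of norm at most $x$ that split completely in $M'$. Then
\begin{equation}\label{key}
\pi_s(x)\leq R(x)\leq q^{-2c}\,\pi_{M'}(x).
\end{equation}

For (ii), take $q$ maximal subject to $q^{(h+2)c}\leq x^{1-\theta}/\log x$. By \eqref{hensel},
$\log d_{M'}+n_{M'}\ll x^{1-\theta}$. Lemma \ref{PIT} gives $\pi_{M'}(x)\ll x/\log x$, and (ii) follows from
\eqref{key}.

For (i), let $\eta>0$ be a small constant and put $Y=\eta\log x/\log\log x$. First take $q$ maximal subject to
$q^{(h+2)c}\leq Y$. By \eqref{hensel}, $\log(2d_{M'}n_{M'}^{n_{M'}})\ll\eta\log x$. If $\eta$ is small enough,
Theorem \ref{TZ} applies to the trivial extension of $M'$ and gives $\pi_{M'}(x)\ll x/\log x$.
Now \eqref{key} gives the bound with $\beta=2/(h+2)$.

If $\fc$ is abelian, take instead $q$ maximal subject to $q^{hc}\leq Y$. The group $\Gal(M'/M)$ is an abelian $\ell$-group.
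A character $\chi$ of order $\ell^a$ has at least $\ell^a/2$ Galois conjugates, all with the same conductor
$\mathfrak f_\chi$. Let $M_\chi/M$ be the cyclic extension cut out by $\chi$. The conductor--discriminant formula and
\eqref{hensel} give
$$\log\mathrm N\mathfrak f_\chi\leq2\ell^{-a}\log d_{M_\chi}\ll n_M\log(2n_{M'}).$$
Hence $\log(2d_M\mathcal Q\,n_M^{n_M})\ll q^{hc}\log q\ll\eta\log x$. If $\eta$ is small enough, Theorem \ref{TZ} gives
$R(x)\ll q^{-2c}x/\log x$. By \eqref{key}, this is the bound with $\beta=2/h$.
\end{proof}

\subsection{}
We apply Theorem \ref{cheb} to the extension $L/K$ cut out by $\Gal_K\to\PGL(V_\ell)$.

\vspace{.1in}
\noindent\textbf{Proof of Theorems \ref{main1} and \ref{main2}.}
The inequality $h_\ell\leq2g$ is \eqref{hbound}. By Lemmas \ref{finite} and \ref{frob}(i), there are elements
$s_1,\dots,s_k\in G$ of finite order such that
$$\pi_{\SSi_X}(x)\leq\pi_{s_1}(x)+\cdots+\pi_{s_k}(x)+O(1).$$
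By Lemma \ref{split}(i), each $\Ad s_i$ has a splitting with $\fc$ abelian and with ratio $h(\Ad s_i)\leq h_\ell\leq h$.
Theorem \ref{cheb} gives both parts of Theorem \ref{main2}. Taking $h=2g$ in part (ii) gives Theorem \ref{main1}.\qed

\vspace{.1in}
\noindent\textbf{Proof of Theorem \ref{main3}.}
There are $O(x^{1/2})$ places whose norm is at most $x$ and is not prime, so we may discard them. By Lemmas \ref{finite} and
\ref{frob}, the elements $s_v$ for the remaining $v\in\SSp_X$ lie, with finitely many exceptions, in finitely many classes
of elements $s$ of finite order with $(\Ad s)^2$ trivial on $\fg'$. By Lemma \ref{split}(ii), Theorem \ref{cheb} applies
to each of these with $h=2$.\qed

\vspace{.1in}
\noindent\textbf{Proof of Corollary \ref{main4}.}
Let $E$ be the normal closure of $K/\Q$. For each cyclic subgroup $D\subset\Gal(E/\Q)$, let $W_D$ be the representation of
$\Gal_{E^D}$ induced from $W_\ell|_{\Gal_E}$. It is semisimple, unramified outside a finite set, and of dimension at most
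$e\dim W_\ell$. Its restriction to $\Gal_E$ is a sum of conjugates of $W_\ell$. Hence, as in
$\mathsection\ref{frobsec}$, its projective image $G_D$ has a non-abelian reductive Lie algebra, and Lemma \ref{cox} gives
$h(\Ad\gamma)\leq e\dim W_\ell$ for all $\gamma\in G_D$.

Let $v\in\SSi_X$, with $p_v$ outside a suitable finite set. Choose a place of $E$ above $v$, let $D$ be its decomposition
group over $\Q$, and let $v'$ be its restriction to $E^D$. Then $D$ is cyclic and $v'$ has norm $p_v$.
The space $W_D$ is the sum of the translates of $W_\ell$ by the powers of $\Frob_{v'}$. The element $\Frob_{v'}^{\#D}$ acts
on $W_\ell$ as a power of $\Frob_v$. By Lemma \ref{frob}(i), some power of $\Frob_{v'}$ is therefore a scalar on $W_\ell$,
and it is the same scalar on each translate. So $\Frob_{v'}$ has finite order in $G_D$.

Each pair $(D,v')$ arises from at most $[K:\Q]$ places $v$. The two bounds now follow from Lemmas \ref{finite} and
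\ref{split}(i) and Theorem \ref{cheb}, applied over each of the finitely many fields $E^D$.
Partial summation of the unconditional bound shows that $\sum_{v\in\SSi_X}1/p_v$ converges.\qed

\end{document}
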